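\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newcommand\cA{\mathcal A}\newcommand\cB{\mathcal B}\newcommand\cI{\mathcal I}
\newcommand\cN{\mathcal N}\newcommand\cO{\mathcal O}\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}\newcommand\cW{\mathcal W}\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}\newcommand\cZ{\mathcal Z}
\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}
\newcommand\gm{\mathbb G_{\mathrm m}}
\newcommand\GL{\mathrm{GL}}
\newcommand\mmu{\boldsymbol\mu}
\newcommand\F{\mathrm F}
\newcommand\K{\mathrm K}
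\newcommand\bK{\mathbf K}
\newcommand\kg[1]{\K'_*(#1)_{\mathbf g}}
\newcommand\ci[1]{\cI_{\mmu_{#1}}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\uaut{\underline{\mathrm{Aut}}}
\newcommand\uhom{\underline{\mathrm{Hom}}}
\newcommand\td{\mathrm{td}}
\newcommand\step[1]{\smallskip\noindent\textit{#1.}\ }
\renewcommand\epsilon{\varepsilon}

\title{On a Riemann-Roch formula for stacks\\ with quasi-compact cyclotomic inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F. Sala has expressed the rational K-theory of coherent sheaves on a separated quotient stack with finite cyclotomic inertia through the geometric K-theory of that inertia. In this paper we prove such a formula for every noetherian algebraic stack with finite stabilizers, and more generally with affine stabilizers not containing $\gm$. The stack need not be a quotient, separated or tame, and its cyclotomic inertia need not be finite over it. Only the orders of the subgroups $\mmu_r$ of the stabilizers have to be inverted. The isomorphism is covariant, in all degrees, for all proper relatively tame morphisms. We also show that the condition on the stabilizers cannot be dropped.
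\end{abstract}

\bigskip
The Riemann-Roch theorem of B. To\"en \cite{To} describes the rational K-theory of coherent sheaves on a Deligne-Mumford stack by means of its inertia. In \cite[Theorems 2.4 and 2.5]{To2} it is extended to separated Deligne-Mumford stacks of finite type over a regular noetherian base. For non-representable morphisms, covariance is obtained there in degree zero or when the source is regular. For quotient stacks one has the decomposition theorem of G. Vezzosi and A. Vistoli \cite{VV}, and over the complex numbers the Riemann-Roch theorems of Edidin-Graham \cite{EG} and Krishna-Sreedhar \cite{KS}.

The closest result to ours is due to F. Sala \cite[Theorem 6.2]{Sa}, who builds on the thesis of L. Schadeck \cite{Sc}. He considers a separated quotient stack $\cX$ with finite stabilizers over an excellent base, and assumes that the cyclotomic inertia $\coprod_r\ci r\cX$ is finite over $\cX$. He proves that the push-forward to $\cX$ induces an isomorphism
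\[
\bigoplus_r\bigl(\kg{\ci r\cX}\otimes\QQ(\zeta_r)\bigr)^{\aut\mmu_r}\simeq\K'_*(\cX)\otimes\QQ ,
\]
where $\mathbf g$ denotes the geometric part of K-theory.

\medskip
In this paper we remove these hypotheses. Let $\cX$ be a noetherian algebraic stack with affine stabilizers, and let $N$ be an integer divisible by every $r$ such that $\mmu_r$ embeds in a stabilizer. Such an $N$ exists exactly when no stabilizer contains $\gm$, in particular whenever the stabilizers are finite. We construct a canonical isomorphism
\[
\tau_\cX\colon\K'_*(\cX)\otimes\ZZ[1/N]\xrightarrow{\ \sim\ }\bigoplus_{r\mid N}\bigl(\kg{\ci r\cX}\otimes\ZZ[1/N,\zeta_r]\bigr)^{\aut\mmu_r},
\]
covariant for all proper relatively tame morphisms (Theorem~\ref{main}). Where Sala's map is defined, ours recovers it. For Deligne-Mumford stacks the theorem removes the restrictions on covariance in \cite{To2}. It also covers wild stacks whose cyclotomic inertia is not proper, such as $\cB(\ZZ/p)$ over $\ZZ_p$, or has fibers of positive dimension, such as $\cB(\boldsymbol\alpha_p\rtimes\mmu_p)$.

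There are two obstacles. Without a presentation $[X/G]$ there is no representation ring of $G$ to localize at, and without finiteness there is no push-forward to invert. For the first, we work on $\cX\times\cB\mmu_N$ and localize in the representation ring of $\mmu_N$. We prove that the resulting theory satisfies descent along every smooth morphism to which the fixed points lift. For the second, we observe that on such a cover the map from the inertia has a section over the fixed locus. Sheaves supported on this section can be pushed forward, and this is enough.

The use of the fixed locus to push forward along a non-proper map is a familiar consequence of Thomason's concentration theorem \cite{Th2}. Fixed stacks are studied in \cite{Ro}, and concentration on stacks in \cite{AKLPR}. Covers to which all field-valued points lift are the smooth-Nisnevich covers of Pirisi \cite{Pi}, and limits over them occur in the lisse extension of Khan and Ravi \cite{KR}. The reduction from $\GL_n$ to a torus and then to a generic slice goes back to Thomason, and is used in \cite{VV} and \cite{Sa}.

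\subsection*{Summary of the paper}
In the first section we view the cyclotomic inertia as a fixed stack and construct equivariant charts by Weil restriction. The second section lists the properties of K-theory that we use.

In the third section we prove the descent theorem. In the fourth we deduce from it a definition of geometric K-theory which needs no presentation.

In the fifth section we construct the lifting map, our substitute for the inverse of the push-forward.

In the sixth section we prove the Riemann-Roch theorem and compare it with Sala's. For regular stacks we also obtain a ring isomorphism, which differs from $\tau$ by a Todd class. We compute this class only on an atlas.

In the last section we show that the formula fails in the presence of $\gm$. An appendix collects some facts on stratifications.

\subsection*{Notation}
Stacks are algebraic and noetherian. As in \cite{LM}, their diagonal is quasi-compact and separated. Representable means representable by algebraic spaces, and a stabilizer is the automorphism group scheme of a geometric point. We work over $\ZZ$; introducing a base scheme would change nothing.

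\begin{definition}
A stack has \emph{level $N$} if its stabilizers are affine and $r$ divides $N$ whenever $\mmu_r$ embeds in one of them.
\end{definition}

A stack representable over a stack of level $N$ has level $N$, and so does a fiber product of two such stacks. Every stack with finite stabilizers has a level, by Lemma~\ref{app}(4).

We fix $N$ and a ring $\Lambda$ with $\ZZ[1/N]\subseteq\Lambda\subseteq\QQ$. From now on $\K'_*$ and $\K_*$ denote the K-groups of coherent sheaves and of perfect complexes, \emph{tensored with $\Lambda$}.

Put $B=\cB\mmu_N$ and $\Gamma=\aut\mmu_N$, and let $t$ be the tautological character of $\mmu_N$. The ring $\Lambda[t]/(t^N-1)$ has the direct factor $\Lambda_N=\Lambda[t]/\Phi_N(t)=\Lambda[\zeta_N]$, and we call $e$ the corresponding idempotent. The extension $\Lambda_N/\Lambda$ is \'etale and Galois with group $\Gamma$. For $r\mid N$ we set $\zeta_r=\zeta_N^{N/r}$ and $\Lambda_r=\Lambda[\zeta_r]$.

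A stack is \emph{tame} if its inertia is finite with linearly reductive geometric fibers \cite{AOV}. A morphism is \emph{relatively tame} if the same holds for its relative inertia.

\section{The cyclotomic inertia of a noetherian stack}

An object of $\ci r\cX$ over a scheme $S$ is an object $\xi\in\cX(S)$ with a monomorphism $\mmu_{r,S}\to\uaut\,\xi$; see \cite{AGV} and \cite[\S1]{Sa}. We put
\[
\cI\cX=\uhom(B,\cX).
\]
Its objects are pairs $(\xi,a)$, where $a\colon\mmu_{N,S}\to\uaut\,\xi$ is any homomorphism. Let $\rho\colon\cI\cX\to\cX$ be the projection.

We shall use that Weil restriction along a finite locally free morphism preserves closed immersions, smooth morphisms, morphisms of finite type, and representable separated morphisms \cite[Propositions 3.5 and 3.8]{Ry}.

\begin{proposition}\label{inertia}\hfil
\begin{enumerate}[\upshape(1)]
\item The morphism $\rho$ is representable, separated and of finite type.
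\item We have $\cI\cX=\coprod_{r\mid N}\ci r\cX$. In particular, if $\cX$ has level $N$, then $\cI\cX$ is its whole cyclotomic inertia.
\item If $\cX$ is tame and of finite type over a noetherian scheme, then $\rho$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The functor of morphisms of schemes $\mmu_{N,S}\to\uaut\,\xi$ is a Weil restriction. Since $\uaut\,\xi$ is separated, being a homomorphism is a closed condition.

(2) For $d\mid N$, the locus where $a$ is trivial on $\mmu_d$ is closed. It is also open. Indeed, a deformation of the trivial homomorphism along a small extension of artinian rings is a homomorphism from $\mmu_d$ to a vector group, hence is trivial. So the fiberwise kernel of $a$ is locally constant. Where it equals $\mmu_{N/r}$, the map $a$ factors through $\mmu_r$, and is a monomorphism on $\mmu_r$ by Nakayama's lemma.

(3) This is the argument of \cite[Proposition 1.3]{Sa}, which is local. By \cite[Theorem 3.2]{AOV} we may assume that $\cX=[X/G]$ with $G$ finite and linearly reductive. Then $\cI\cX$ is closed in $[X\times\uhom(\mmu_N,G)/G]$, and $\uhom(\mmu_N,G)$ is finite by \cite[Proposition 1.1(4)]{Sa}.
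\end{proof}

\subsection*{Fixed stacks and their covers}
Let $\cA$ be a stack over $B$, and let $\widetilde\cA=\cA\times_B\spec\ZZ$, a $\mmu_N$-torsor over $\cA$. The \emph{fixed stack} $\F\cA$ has as objects over $S$ the $B$-morphisms $S\times B\to\cA$. It is the open and closed substack of $\cI\cA\times_\cA\widetilde\cA$ on which the induced endomorphism of $\mmu_N$ is the identity. Hence it is representable, separated and of finite type over $\widetilde\cA$.

The functor $\F$ is right adjoint to $-\times B$, so it commutes with fiber products. We denote the counit by
\[
\epsilon\colon\F\cA\times B\longrightarrow\cA .
\]
We have $\F(\cX\times B)=\cI\cX$, and the unit $\cX\to\cI\cX$ is the inclusion of $\ci1\cX$. If $\cA=[U/\mmu_N]$ with $U$ a separated algebraic space, then $\F\cA$ is the usual fixed locus and $\epsilon$ is a closed immersion.

By a \emph{fixed point} of $\cA$ we mean a point of $\F\cA$ with values in a field $k$. The stack $\spec k\times B$ is reduced and has one point. So a fixed point factors through a locally closed substack as soon as its image lies in it.

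\begin{definition}
Let $C\subseteq\F\cA$ be open and closed. A \emph{$C$-cover} of $\cA$ is a smooth representable morphism of finite type $\cU\to\cA$ such that $\F\cU$ maps into $C$ and, for every field $k$, every $k$-point of $C$ lifts to a $k$-point of $\F\cU$. A \emph{cover} is an $\F\cA$-cover. A \emph{chart} is a cover of the form $[U/\mmu_N]$, with $U$ a separated algebraic space.
\end{definition}

Covers need not be surjective, and they are stable under base change. We reserve the word \emph{atlas} for a smooth morphism of finite type $V\to\cX$, with $V$ an algebraic space, to which every field-valued point of $\cX$ lifts. Stacks with affine stabilizers have affine atlases, by Lemma~\ref{app}(3).

\begin{proposition}\label{charts}
Let $\cA$ be a stack over $B$ with affine stabilizers, and let $V\to\widetilde\cA$ be an affine atlas. Then $\cA$ has a chart $\cU$ with $\F\cU=\F\cA\times_{\widetilde\cA}V$. Moreover, for every $C$ it has a $C$-cover which is open in $\cU$.
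\end{proposition}

\begin{proof}
The morphism $V\to\widetilde\cA$ is separated, because $V$ and the diagonal of $\widetilde\cA$ are. Let $\cU$ be its Weil restriction along $\widetilde\cA\to\cA$. Then $\cU\to\cA$ is smooth, representable, separated and of finite type.

The counit $\widetilde\cU\to V$ is a morphism between two representable separated $\widetilde\cA$-stacks, so it is representable and separated. Thus $\widetilde\cU$ is a separated algebraic space.

For a $B$-morphism $S\times B\to\cA$ we have $(S\times B)\times_\cA\widetilde\cA=S$. So lifting it to $\cU$ is the same as lifting $S\to\widetilde\cA$ to $V$. This gives the formula for $\F\cU$, and shows that $\cU$ is a chart. To get a $C$-cover, remove from $\cU$ the part of the closed substack $\F\cU\times B$ that does not lie over $C$.
\end{proof}

\begin{proposition}\label{relative}
If $f\colon\cX\to\cY$ is proper and relatively tame, then $\cI\cX\to\cX\times_\cY\cI\cY$ is finite. Consequently $\cI f$ is proper and relatively tame.
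\end{proposition}

\begin{proof}
Let $S\to\cI\cY$ be a smooth surjection from a noetherian affine scheme. It corresponds to a morphism $S\times B\to\cY$; put $\cA=\cX\times_\cY(S\times B)$. The base change to $S$ of the morphism in the statement is $\F\cA\to\widetilde\cA$.

The stack $\cA$ is proper over $S$. Its stabilizers are extensions of subgroups of $\mmu_N$ by finite linearly reductive groups. Hence $\cA$ is tame, and Proposition~\ref{inertia}(3) applies.
\end{proof}

\section{Conventions}

Let $\bK(\cX)$ be the K-theory spectrum of the stable category $\mathrm D^b_{\mathrm{coh}}(\cX)$, with coefficients in $\Lambda$. Its homotopy groups are $\K'_*(\cX)$, by \cite{Ba}. For $\cZ\subseteq\cX$ closed, $\bK_\cZ(\cX)$ is the version with supports in $\cZ$. The following facts are standard; see \cite{Th1} and \cite{Kh}, and for push-forwards also \cite{Ol}, \cite[Theorem 2.1]{HR1} and \cite{HR2}.

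\begin{enumerate}[(K1)]
\item There are pull-backs along morphisms of finite Tor dimension and push-forwards along proper relatively tame morphisms. Along a representable separated morphism of finite type one can push forward with supports proper over the target. These operations are linear over the K-theory of perfect complexes, and satisfy base change in Tor-independent cartesian squares.
\item We have $\bK(\cZ)\simeq\bK_\cZ(\cX)$ and a fiber sequence $\bK(\cZ)\to\bK(\cX)\to\bK(\cX\setminus\cZ)$.
\item Let $T\subseteq P\subseteq\GL_n$ be the diagonal torus and the upper triangular group. Pull-back along $[Y/T]\to[Y/P]$ is an equivalence. For the flag bundle $\pi\colon[Y/P]\to[Y/\GL_n]$ we have $\pi_*\pi^*=\mathrm{id}$, and $\K'_*([Y/P])$ is a sum of $n!$ copies of $\K'_*([Y/\GL_n])$ as a $\K_0([Y/\GL_n])$-module.
\item For $D$ diagonalizable with character group $\widehat D$, we have $\bK(\cX\times\cB D)=\bigoplus_{\widehat D}\bK(\cX)$.
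\item If $E$ is a vector bundle on an algebraic space $V$, then $[E]-\operatorname{rk}E$ acts nilpotently on $\K'_*(V)$. (Stratify $V$ so that $E$ becomes trivial, and use (K2).)
\end{enumerate}

For $\cA$ over $B$, let $\bK^e(\cA)$ be the localization of $\bK(\cA)$ at $e$, and $\K^e_*(\cA)$ its homotopy groups. It is a natural direct summand of $\bK(\cA)$, and
\[
\K^e_*(\cX\times B)=\K'_*(\cX)\otimes_\Lambda\Lambda_N .
\]

For $\cU\to\cA$ smooth, representable and of finite type, let $\cU_n$ be the $(n+1)$-fold fiber power of $\cU$ over $\cA$. A morphism between smooth $\cA$-stacks has finite Tor dimension and is Tor-independent of every base change of $\cA$. So we can form the homotopy limit
\[
\bK^e(\cU_\bullet)=\lim_{[n]\in\Delta}\bK^e(\cU_n),
\]
and likewise $\bK(\cU_\bullet)$. The operations (K1)--(K3) on stacks over $\cA$ pass to these limits. No choice of homotopies is involved. Pull-backs make $\mathrm D_{\mathrm{qc}}$ a functor, push-forwards are their right adjoints, and the base change equivalences are the associated Beck-Chevalley maps, which are coherent by \cite[Corollary 4.7.4.18]{Lu}.

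If $\cU\to\cA$ has a section, the augmented simplicial object $\cU_\bullet\to\cA$ is split, and so $\bK^e(\cA)\simeq\bK^e(\cU_\bullet)$.

\section{A descent theorem for the K-theory of stacks over $\cB\mmu_N$}

\begin{theorem}\label{descent}
Let $\cA$ be a stack of level $N$ over $B$, and let $\cU\to\cA$ be a cover. Then $\bK^e(\cA)\to\bK^e(\cU_\bullet)$ is an equivalence.
\end{theorem}

\begin{proof}
For $\cA'\to\cA$ representable and of finite type, let $Q(\cA')$ be the cofiber of
\[
\bK^e(\cA')\longrightarrow\bK^e(\cA'\times_\cA\cU_\bullet).
\]
The spectra $Q(\cA')$ inherit flat pull-backs, proper push-forwards, the projection formula and localization sequences. We must show that $Q(\cA)=0$.

\step{Step 1} By localization and Lemma~\ref{app}(1), we may assume that $\cA=[Y/\GL_n]$ with $Y$ quasi-affine. By (K3), $Q(\cA)$ is a retract of $Q([Y/P])\simeq Q([Y/T])$, so we may replace $\cA$ with $[Y/T]$.

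By Lemma~\ref{app}(2) and noetherian induction, it now suffices to treat $\cA=S\times\cB D$, with $S$ integral and affine and $D$ diagonalizable. Moreover, we are free to replace $S$ by a nonempty open subscheme. Since $\cA$ has level $N$, the group $D$ is finite and killed by $N$.

\step{Step 2} The morphism $\cA\to B$ is a line bundle with a trivialization of its $N$th power. This line bundle is $L\otimes\chi$, where $\chi\colon D\to\mmu_N$ is a character and $L$ is the line bundle of a $\mmu_N$-torsor $\Theta$ on $S$. After shrinking $S$ we may assume that $L$ is trivial as a line bundle. Then $M=\pi_*Q(\cA)$ is a module over the group ring $\Lambda[\widehat D]$, on which $t$ acts as $\chi$. In particular $1-e(\chi)$ annihilates $M$.

Let $\sigma\colon\mmu_N\to D$ be a homomorphism with $\chi\sigma=\mathrm{id}$. Define
\[
q_\sigma\colon S\times B\longrightarrow S\times\cB D
\]
as translation by $\Theta^{-1}$ on $S\times B$, followed by $\mathrm{id}\times\cB\sigma$. This is a finite flat morphism over $B$, and
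\[
[q_{\sigma*}\cO]=\beta_\sigma:=\sum_{\psi\in\widehat D,\ \psi\sigma=1}\psi .
\]
We can view $q_\sigma$ as an $S$-point of $\F\cA$. It lifts to $\F\cU$ at the generic point of $S$. Since $\F\cU\to\F\cA$ is of finite presentation, it lifts over a nonempty open subscheme. There are finitely many $\sigma$, so we may assume that every $q_\sigma$ lifts to $\cU$.

The pull-back of $\cU$ along $q_\sigma$ then has a section, so $Q(S\times B)=0$. Hence $\beta_\sigma=q_{\sigma*}q_\sigma^*$ annihilates $M$.

\step{Step 3} It remains to see that $1-e(\chi)$ and the $\beta_\sigma$ generate the unit ideal of $\Lambda[\widehat D]$. Let $h\colon\Lambda[\widehat D]\to k$ be a homomorphism to a field with $h(e(\chi))=1$. Then $N$ is invertible in $k$, and $\zeta=h(\chi)$ is a primitive $N$th root of unity.

Every $h(\psi)$ is an $N$th root of unity, so $h(\psi)=\zeta^{\nu(\psi)}$ for a homomorphism $\nu\colon\widehat D\to\ZZ/N$ with $\nu(\chi)=1$. The dual of $\nu$ is a homomorphism $\sigma$ as in Step 2, and $h(\beta_\sigma)=|\ker\nu|$. This integer divides a power of $N$, so it is nonzero in $k$. Therefore $M=0$.
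\end{proof}

The empty stack is a cover of any stack without fixed points. Together with (K2), this gives the concentration theorem in the form we need.

\begin{corollary}\label{conc}
Let $\cA$ be a stack of level $N$ over $B$. If $\cA$ has no fixed points, then $\bK^e(\cA)=0$. If a closed substack $\cZ$ contains all the fixed points, then $\bK^e(\cZ)\simeq\bK^e(\cA)$.
\end{corollary}

\section{The geometric part of the K-theory of a stack}

\begin{proposition}\label{sectors}
Let $\cA$ be a stack of level $N$ over $B$, with $\F\cA=C\sqcup C'$. Let $\cV$ be a $C$-cover and $\cV'$ a $C'$-cover. Then
\[
\bK^e(\cA)\longrightarrow\bK^e(\cV_\bullet)\times\bK^e(\cV'_\bullet)
\]
is an equivalence. The resulting decomposition $\K^e_*(\cA)=\K^e_*(\cA)_C\oplus\K^e_*(\cA)_{C'}$ of $\K_*(\cA)$-modules does not depend on the covers.
\end{proposition}

\begin{proof}
The union $\cV\sqcup\cV'$ is a cover. Its $(n+1)$-fold fiber power consists of $\cV_n$, $\cV'_n$ and mixed products. The mixed products have no fixed points, so the first claim follows from Theorem~\ref{descent} and Corollary~\ref{conc}.

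If $\cU$ is another $C$-cover, then $\cU_m\times_\cA\cV\to\cU_m$ and $\cU\times_\cA\cV_n\to\cV_n$ are covers. So $\bK^e(\cU_\bullet)$ and $\bK^e(\cV_\bullet)$ are both equivalent, under $\bK^e(\cA)$, to $\lim_{m,n}\bK^e(\cU_m\times_\cA\cV_n)$. The same applies to $C'$.
\end{proof}

Let now $\cX$ have level $N$, and take $\cA=\cX\times B$ and $C=\ci1\cX$. The summand $\K^e_*(\cA)_C$ is a $\Gamma$-stable $\Lambda_N$-submodule of $\K'_*(\cX)\otimes\Lambda_N$. By Galois descent it comes from a unique submodule of $\K'_*(\cX)$.

\begin{definition}
The \emph{geometric part} of $\K'_*(\cX)$ is the direct summand $\kg\cX$ such that
\[
\kg\cX\otimes\Lambda_N=\K^e_*(\cX\times B)_{\ci1\cX}.
\]
\end{definition}

If $V\to\cX$ is an atlas, then $V\times B$ is a $C$-cover. So pull-back gives an isomorphism
\begin{equation}\label{atlas}
\kg\cX\xrightarrow{\ \sim\ }\pi_*\bK(V_\bullet).
\end{equation}
Thus the geometric part is the K-theory obtained by gluing along an atlas.

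\begin{proposition}\label{samegeom}
Let $\Lambda=\QQ$, and let $\cX=[X/\GL_n]$ be a separated quotient stack with finite stabilizers as in \cite{Sa}. Then $\kg\cX$ is the geometric part defined there.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.1]{Sa}, $\K'_*(\cX)$ is a finite direct sum of modules, each supported at one maximal ideal of the representation ring of $\GL_n$. The geometric part of \cite{Sa} is the summand at the augmentation ideal.

By \eqref{atlas} and (K5), every virtual representation of nonzero rank acts invertibly on $\kg\cX$.

Let $E$ be the standard representation. We claim that $n-[E]$ acts invertibly on the complementary summand. Choose the $C'$-cover $\cV'$ as in Proposition~\ref{charts}. By Corollary~\ref{conc}, $\bK^e(\cV'_m)\simeq\bK^e(\F\cV'_m\times B)$. At every point of the algebraic space $\F\cV'_m$ the group $\mmu_N$ acts nontrivially on $E$. So, by (K5), $n-[E]$ acts up to a nilpotent as $n$ minus a sum of $n$ roots of unity, not all equal to $1$. This number is nonzero, which proves the claim.

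An element supported at the augmentation ideal is killed by a power of $n-[E]$, so it lies in $\kg\cX$. An element supported at another maximal ideal is killed by a class of nonzero rank, so it lies in the complement. Hence the two decompositions agree.
\end{proof}

\section{The lifting map}

A \emph{marked morphism} is a pair $(g,C)$ of the following kind. The morphism $g\colon\cA'\to\cA$ is a representable separated morphism of finite type over $B$, with $\cA$ of level $N$. The substack $C\subseteq\F\cA'$ is open and closed, and $\F g$ maps it isomorphically onto $\F\cA$.

A \emph{local section} of $(g,C)$ consists of a cover $\cU\to\cA$, a closed substack $\cZ\subseteq\cU$ with $\F\cZ=\F\cU$, and an $\cA$-morphism $s\colon\cZ\to\cA'$ such that $\F s$ lands in $C$. Local sections exist: take for $\cU$ a chart, put $\cZ=\F\cU\times B$, and let $s$ be adjoint to
\[
\F\cU\longrightarrow\F\cA\simeq C\subseteq\F\cA' .
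\]

Fix a local section, and put $\cW_n=\cU_n\times_\cA\cA'$. For $0\le i\le n$ let $\cZ_{n,i}\subseteq\cU_n$ be the inverse image of $\cZ$ under the $i$th projection. The graph of $s$ embeds $\cZ_{n,i}$ in $\cW_n$ as a closed substack, since $g$ is representable and separated. Define the closed subset
\[
\cZ_n=\bigcup_{i=0}^n\cZ_{n,i}\subseteq\cW_n .
\]
It has three properties.
\begin{enumerate}[(a)]
\item $\cZ_n$ is proper over $\cU_n$, because each $\cZ_{n,i}\to\cU_n$ is a closed immersion.
\item Given $\alpha\colon[m]\to[n]$, the inverse image of $\cZ_{m,j}$ under $\cW_n\to\cW_m$ is $\cZ_{n,\alpha(j)}$. Hence $\bK^e_{\cZ_n}(\cW_n)$ is a cosimplicial spectrum. We call its limit $\bK^e_{\cZ_\bullet}(\cW_\bullet)$.
\item For every $i$ we have $\F\cZ_{n,i}=\F\cU_n\times_{\F\cA}C$ inside $\F\cW_n$. So the fixed points of $\cZ_n$ are exactly the fixed points of $\cW_n$ lying over $C$, and all of them lie in $\cZ_{n,0}$.
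\end{enumerate}

\begin{lemma}\label{push}
The push-forward $g_*\colon\bK^e_{\cZ_n}(\cW_n)\to\bK^e(\cU_n)$ is an equivalence.
\end{lemma}

\begin{proof}
The closed substack $\cZ_{n,0}$ contains all the fixed points of $\cZ_n$ and all those of $\cU_n$. By Corollary~\ref{conc}, the push-forward from $\bK^e(\cZ_{n,0})$ to either side is an equivalence.
\end{proof}

\begin{definition}
The \emph{lifting map} $g^\sharp\colon\K^e_*(\cA)\to\K^e_*(\cA')$ is induced by
\begin{equation}\label{zigzag}
\bK^e(\cA)\xrightarrow{\ \sim\ }\bK^e(\cU_\bullet)\xleftarrow[\ g_*\ ]{\sim}\bK^e_{\cZ_\bullet}(\cW_\bullet)\longrightarrow\bK^e(\cW_\bullet)\xleftarrow{\ \sim\ }\bK^e(\cA').
\end{equation}
\end{definition}

Here the third arrow forgets the supports. The outer arrows are equivalences by Theorem~\ref{descent}.

\begin{proposition}\label{lifting}
Let $(g,C)$ be a marked morphism.
\begin{enumerate}[\upshape(1)]
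\item The map $g^\sharp$ does not depend on the local section, and it is $\K_*(\cA)$-linear.
\item It is an isomorphism onto $\K^e_*(\cA')_C$.
\item Let $f\colon\cA_1\to\cA$ be proper and relatively tame, with $\cA_1$ of level $N$. Let $(g_1,C_1)$ be the base change of $(g,C)$ to $\cA_1$, and $f'$ the base change of $f$ to $\cA'$. Then $f'_*\,g_1^\sharp=g^\sharp f_*$.
\item Let $h\colon\cA''\to\cA'$ be proper and representable. Suppose that $(gh,C'')$ is a marked morphism and that $\F h$ maps $C''$ into $C$. Then $h_*(gh)^\sharp=g^\sharp$. In particular, $g_*g^\sharp=\mathrm{id}$ when $g$ is proper.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The disjoint union of two local sections is a local section. Restriction to either of the two gives a morphism of diagrams \eqref{zigzag} which is the identity at both ends. Linearity follows from (K1).

(2) Let $C'$ be the complement of $C$, and choose a $C$-cover $\cV$ and a $C'$-cover $\cV'$ of $\cA'$. In this part, products are taken over $\cA'$ and supports are pulled back. For each $n$ consider
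\[
\bK^e_{\cZ_n}(\cW_n)\longrightarrow\lim_m\bK^e_{\cZ_n}(\cW_n\times\cV_m)\longrightarrow\lim_m\bK^e(\cW_n\times\cV_m).
\]
By (c), $\cZ_n\times\cV$ is a cover of $\cZ_n$. So the first map is an equivalence, by (K2) and Theorem~\ref{descent}. Again by (c), all the fixed points of $\cW_n\times\cV_m$ lie over $\cZ_n$. So the second map is an equivalence, by Corollary~\ref{conc}.

Now take the limit over $n$. Since $\cW_0\times\cV_m\to\cV_m$ is a cover, the right-hand side becomes $\bK^e(\cV_\bullet)$. Thus $g^\sharp$ followed by the projection to $\pi_*\bK^e(\cV_\bullet)$ is an isomorphism.

The analogous map for $\cV'$ factors through $\lim_{n,m}\bK^e_{\cZ_n}(\cW_n\times\cV'_m)$. This vanishes, because $\cZ_n\times\cV'_m$ has no fixed points. Proposition~\ref{sectors} now gives the claim.

(3) As $\F$ commutes with fiber products, the base change of a local section of $(g,C)$ is a local section of $(g_1,C_1)$. Its supports are the inverse images of the $\cZ_n$. Pushing forward along $f$ and its base changes therefore maps the diagram \eqref{zigzag} for $g_1$ to the one for $g$.

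(4) If $(\cU,\cZ,s)$ is a local section of $(gh,C'')$, then $(\cU,\cZ,hs)$ is one of $(g,C)$, and $h$ maps the supports of the first onto those of the second. Pushing forward along $h$ gives a morphism of diagrams \eqref{zigzag} which is the identity on the first two terms. For the last assertion, apply this to the composite $\mathrm{id}\circ g$ and note that $\mathrm{id}^\sharp=\mathrm{id}$.
\end{proof}

\section{The main result}

Let $\cX$ have level $N$, and consider the counit
\[
\epsilon=\epsilon_\cX\colon\cI\cX\times B\longrightarrow\cX\times B .
\]
Its pull-back along $\spec\ZZ\to B$ is $\rho$, so it is representable, separated and of finite type. The fixed stack of its source is $\cI\cI\cX$, which contains the open and closed substack $C_\cX=\ci1\cI\cX\simeq\cI\cX$. By the triangle identity of the adjunction, $\F\epsilon$ restricts to the identity $C_\cX\to\cI\cX$. Hence $(\epsilon,C_\cX)$ is a marked morphism.

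\begin{theorem}\label{main}
Let $\cX$ be a noetherian algebraic stack of level $N$, and let $\ZZ[1/N]\subseteq\Lambda\subseteq\QQ$. The lifting map $\epsilon^\sharp$ induces an isomorphism
\[
\tau_\cX\colon\K'_*(\cX)\xrightarrow{\ \sim\ }\bigl(\kg{\cI\cX}\otimes\Lambda_N\bigr)^\Gamma=\bigoplus_{r\mid N}\bigl(\kg{\ci r\cX}\otimes\Lambda_r\bigr)^{\aut\mmu_r}
\]
with the following properties.
\begin{enumerate}[\upshape(1)]
\item Let $f\colon\cX\to\cY$ be a proper relatively tame morphism of stacks of level $N$. Then $(\cI f)_*$ preserves the geometric parts, and
\[
\tau_\cY\circ f_*=\bigl((\cI f)_*\otimes\mathrm{id}\bigr)\circ\tau_\cX .
\]
\item For $a\in\K_*(\cX)$ and $x\in\K'_*(\cX)$ we have $\tau_\cX(ax)=\epsilon^*(a)\,\tau_\cX(x)$.
\item If $\cI\cX\to\cX$ is finite, then $\epsilon_*\tau_\cX(x)=x\otimes1$.
\item The map $\tau_\cX$ does not change when $N$ is replaced by a multiple which is invertible in $\Lambda$.
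\end{enumerate}
\end{theorem}

\begin{proof}
\step{Step 1} By Proposition~\ref{lifting}(2) and the definition of the geometric part, $\epsilon^\sharp$ is an isomorphism
\[
\K'_*(\cX)\otimes\Lambda_N\xrightarrow{\ \sim\ }\kg{\cI\cX}\otimes\Lambda_N .
\]
The group $\Gamma$ acts on $B$ and on $\cI\cX$, compatibly with $\epsilon$, $C_\cX$ and $e$. It carries local sections to local sections, so $\epsilon^\sharp$ is equivariant by Proposition~\ref{lifting}(1). We obtain $\tau_\cX$ by taking invariants.

The kernel of $\Gamma\to\aut\mmu_r$ acts trivially on $\ci r\cX$ and is the Galois group of $\Lambda_N/\Lambda_r$. This gives the second description of the target. Properties (2) and (3) follow from parts (1) and (4) of Proposition~\ref{lifting}.

\step{Step 2} We prove (1). Put $\cA'_1=(\cX\times B)\times_{\cY\times B}(\cI\cY\times B)$, with projections $g_1$ to $\cX\times B$ and $f'$ to $\cI\cY\times B$. There is a morphism
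\[
h\colon\cI\cX\times B\longrightarrow\cA'_1,\qquad g_1h=\epsilon_\cX,\quad f'h=\cI f\times\mathrm{id}.
\]
Its pull-back along $\spec\ZZ\to B$ is $\cI\cX\to\cX\times_\cY\cI\cY$, so $h$ is finite by Proposition~\ref{relative}.

The marking $C_1$ of $g_1$ is the inverse image of $C_\cY$. Since $\cI\cI f$ maps $C_\cX$ into $C_\cY$, the morphism $\F h$ maps $C_\cX$ into $C_1$. Parts (4) and (3) of Proposition~\ref{lifting} now give
\[
(\cI f\times\mathrm{id})_*\,\epsilon_\cX^\sharp=f'_*h_*(g_1h)^\sharp=f'_*\,g_1^\sharp=\epsilon_\cY^\sharp\,(f\times\mathrm{id})_* .
\]
This is the required identity. By Step 1, it also shows that $(\cI f)_*$ preserves the geometric parts.

\step{Step 3} We prove (4). Let $N\mid N'$ and $B'=\cB\mmu_{N'}$, with idempotent $e'$, and consider the flat morphism $B'\to B$. If $\cA$ has level $N$, every morphism $S\times B'\to\cA$ factors uniquely through $S\times B$, by Proposition~\ref{inertia}(2). So $\cA$ over $B$ and $\cA\times_BB'$ over $B'$ have the same fixed stack. Consequently $C$-covers and local sections pull back to $C$-covers and local sections.

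The image of $e$ in $\Lambda_{N'}$ is $1$. Hence flat pull-back gives maps $\bK^e(\cA)\to\bK^{e'}(\cA\times_BB')$, compatible with Proposition~\ref{sectors} and with \eqref{zigzag}. For $\cA=\cX\times B$ and $\cA=\cI\cX\times B$ these maps are induced by $\Lambda_N\subseteq\Lambda_{N'}$, and the claim follows.
\end{proof}

We write $\tau_r$ for the $r$th component of $\tau_\cX$, and $\varphi$ for Euler's function.

\begin{proposition}\label{comparison}
Under the hypotheses of \cite[Theorem 6.2]{Sa}, and with $\Lambda=\QQ$, the Lefschetz-Riemann-Roch map of that theorem has components $\frac r{\varphi(r)}\tau_r$.
\end{proposition}

\begin{proof}
The targets agree by Proposition~\ref{samegeom}. The inverse of Sala's map is the sum of the push-forwards along the evaluations $\mathrm{ev}_r\colon\ci r\cX\times\cB\mmu_r\to\cX$.

Push-forward along $B\to\cB\mmu_r$ averages a character over the fibers of $\mmu_N(\mathbb C)\to\mmu_r(\mathbb C)$. So it maps $\QQ(\zeta_N)$ to $\QQ(\zeta_r)$ by $r/N$ times the trace. On the subfield $\QQ(\zeta_r)$ this is multiplication by $r\varphi(N)/(N\varphi(r))$. Pushing the identity of Theorem~\ref{main}(3) forward to $\cX$, we get
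\[
\frac{\varphi(N)}N\,x=\sum_{r\mid N}\frac{r\varphi(N)}{N\varphi(r)}\,\mathrm{ev}_{r*}\tau_r(x).
\]
Dividing by $\varphi(N)/N$ gives the result.
\end{proof}

Thus $\tau$ has To\"en's normalization, which needs no denominators $\varphi(r)$.

For regular stacks we also get a multiplicative statement, which extends the ring isomorphisms of \cite{VV} and \cite{To2}.

\begin{theorem}\label{regular}
Let $\cX$ be regular of level $N$, and put $\td=\tau_\cX(\cO_\cX)$. Then $\cI\cX$ is regular, and $\td$ is a unit of the ring $\kg{\cI\cX}\otimes\Lambda_N$. We have $\tau_\cX(x)=\td\cdot\epsilon^*(x)$, and $\epsilon^*$ followed by the projection to the geometric part is a ring isomorphism
\[
\K_*(\cX)\xrightarrow{\ \sim\ }\bigoplus_{r\mid N}\bigl(\kg{\ci r\cX}\otimes\Lambda_r\bigr)^{\aut\mmu_r}.
\]
For every affine atlas $V\to\cX$, the pull-back of $\td$ to $\cI\cX\times_\cX V$ is $\lambda_{-1}(\cN)^{-1}$, where $\cN$ is the virtual conormal bundle of $\epsilon$.
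\end{theorem}

\begin{proof}
The fixed locus of $\mmu_N$ on a regular separated algebraic space is regular, and its conormal bundle has no part of weight zero. Indeed, the completed local ring at a fixed point has a homogeneous regular system of parameters, and the parameters of nonzero weight generate the ideal of the fixed locus.

Apply this to the chart $\cU$ of $\cX\times B$ given by Proposition~\ref{charts}. Its fixed locus $\F\cU=\cI\cX\times_\cX V$ is an atlas of $\cI\cX$, so $\cI\cX$ is regular. On regular stacks $\K_*=\K'_*$, and Theorem~\ref{main}(2) gives $\tau_\cX(x)=\td\cdot\epsilon^*(x)$.

Take the local section with $\cZ=\F\cU\times B$. Let $i\colon\cZ\to\cU$ and $j\colon\cZ\to\cW_0$ be the two closed immersions, with conormal bundles $\cN_i$ and $\cN_j$. Each is the inclusion of an open and closed part of a fixed locus, so neither bundle has a part of weight zero. The elements $1-\zeta_N^a$ with $N\nmid a$ are units of $\Lambda_N$. By (K5), $\lambda_{-1}(\cN_i)$ and $\lambda_{-1}(\cN_j)$ are therefore units of $\K^e_0(\cZ)$. On $\cZ$ we have $\cN=\cN_i-\cN_j$.

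By construction, the pull-back of $\td$ to $\cW_0$ is $j_*y$, where $i_*y=1$. The self-intersection formula gives $\lambda_{-1}(\cN_i)y=1$, and then
\[
j^*j_*y=\lambda_{-1}(\cN_j)\,\lambda_{-1}(\cN_i)^{-1}=\lambda_{-1}(\cN)^{-1}.
\]
So $\td$ is a unit on an atlas, and by \eqref{atlas} it acts invertibly on the geometric part. The ring homomorphism in the statement is $\td^{-1}\tau_\cX$, hence is bijective.
\end{proof}

\section{The necessity of the hypotheses}

Some restriction on morphisms is unavoidable: for the proper morphism $\cB(\ZZ/p)\to\spec\mathbb F_p$, the derived direct image of $\cO$ is unbounded.

The primes dividing the level must in general be inverted. For $\cB\mmu_p$ over a field, the Grothendieck ring tensored with $\ZZ_{(p)}$ is local, so it has no linear decomposition according to $r=1$ and $r=p$.

We conclude by showing that the existence of a level cannot be dropped. For stacks without a level we take \eqref{atlas}, with any atlas, as the definition of geometric K-theory.

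\begin{proposition}\label{sharp}
Let $\Lambda=\QQ$, and let $\cX$ be a stack with affine stabilizers which has no level. Then $\cX$ has a locally closed substack $\cY$ such that $\K'_0(\cY)$ is not isomorphic, as a $\K_0(\cY)$-module, to the direct sum or to the product over all $r\ge1$ of the modules
\[
\bigl(\K'_0(\ci r\cY)_{\mathbf g}\otimes\QQ(\zeta_r)\bigr)^{\aut\mmu_r}.
\]
Here $\K_0(\cY)$ acts through $\mathrm{ev}_r^*$.
\end{proposition}

\begin{proof}
By Lemma~\ref{app} there are a stratum $\cY=[Y/\GL_n]$, with $Y$ quasi-affine, and a nontrivial cocharacter $\lambda\colon\gm\to T$ with $Y^\lambda\neq\emptyset$. Choose a positive rational number $m$ such that $z=\lambda(m)\in T(\QQ)$ has trace $c>n$. Put $b=[E]-c$, with $E$ the standard representation.

On each term of the nerve of an atlas of $\ci r\cY$, the class $b$ acts, up to a nilpotent, as a sum of $n$ roots of unity minus $c$. This number is nonzero. So $b$ acts invertibly on all the modules in the statement. We show that it does not act surjectively on $\K'_0(\cY)$. By (K3), it is enough to prove this for $\K'_0([Y/T])$.

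Let $\mathfrak m\subset\QQ[\widehat T]$ be the kernel of evaluation at $z$; it contains $b$. Stratify $[(Y\setminus Y^\lambda)/T]$ as in Lemma~\ref{app}(2). For each stratum $S\times\cB D$ there is a character $\psi$ of $T$ which is trivial on $D$ and nontrivial on $\lambda$. The element $1-\psi$ kills the K-theory of the stratum and does not lie in $\mathfrak m$. Hence
\[
\K'_0([Y/T])_{\mathfrak m}\simeq\K'_0([Y^\lambda/T])_{\mathfrak m}.
\]
Now restrict to an open stratum $S\times\cB D$ of $[Y^\lambda/T]$, so that $z\in D(\QQ)$. Taking the character at the generic point of $S$ and evaluating it at $z$, we obtain a linear surjection of the right-hand side onto $\QQ[\widehat T]/\mathfrak m$. Since $b$ kills this quotient, it does not act surjectively.
\end{proof}

Thus, among stacks with affine stabilizers, those with a level form the largest class which is closed under taking locally closed substacks and on which a $\K_0$-linear formula of this kind holds.

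\appendix
\section{Stratifications and atlases}

By a stratification we mean the successive differences of a finite filtration by closed substacks, with their reduced structure. Part (2) of the following lemma is a case of Thomason's generic slice theorem. For part (3) over a field, compare \cite{Pi}.

\begin{lemma}\label{app}
Let $\cX$ be a stack with affine stabilizers.
\begin{enumerate}[\upshape(1)]
\item $\cX$ has a stratification by stacks $[Y/\GL_n]$, with $Y$ a quasi-affine scheme.
\item If a split torus $T$ acts on a noetherian quasi-affine scheme $Y$, then $[Y/T]$ has a stratification by stacks $[(S\times T/D)/T]=S\times\cB D$. Here $S$ is integral and affine, and $D\subseteq T$ is diagonalizable.
\item $\cX$ has an affine atlas.
\item $\cX$ has a level if and only if no stabilizer contains $\gm$, if and only if $\coprod_{r\ge1}\ci r\cX$ is quasi-compact.
\end{enumerate}
\end{lemma}

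\begin{proof}
(1) This is \cite[Proposition 2.6]{HR1}.

(2) By noetherian induction it suffices to find one nonempty open substack of this form, assuming $Y$ reduced and nonempty. The ring $\Gamma(Y,\cO)$ is graded by $\widehat T$, and the complement of $Y$ in its spectrum is defined by a homogeneous ideal. So $Y$ has an invariant affine open subscheme $\spec R$. Since minimal primes are homogeneous, we may take $R$ to be a domain.

Let $M\subseteq\widehat T$ be the subgroup generated by the degrees of the nonzero homogeneous elements. After inverting finitely many such elements, $R$ has a unit in each degree in $M$. As $M$ is free, $R\simeq R_0[M]$. Take $S=\spec R_0$, and let $D$ be dual to $\widehat T/M$.

(3) By (1) and Hilbert's Theorem 90, there is a noetherian scheme $Y\to\cX$ to which all field-valued points lift. By \cite[Th\'eor\`eme 6.3]{LM}, for each $y\in Y$ the morphism $\spec k(y)\to\cX$ lifts to an affine scheme $V_y$ which is smooth over $\cX$. This lift extends to a neighbourhood of $y$ in $\overline{\{y\}}$. By noetherian induction, the disjoint union of finitely many $V_y$ is an atlas.

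(4) Over an algebraically closed field, every subgroup $\mmu_r\subseteq\GL_n$ is conjugate to a subgroup of $T$. So every $\mmu_r$ contained in a stabilizer embeds in one of the finitely many groups $D$ given by (1) and (2). Conversely, each of these groups embeds in a stabilizer.

If no stabilizer contains $\gm$, the groups $D$ are finite, and any common multiple of their orders is a level. The converse is clear. Finally, each $\ci r\cX$ is quasi-compact by Proposition~\ref{inertia}, and only finitely many of them are nonempty exactly when $\cX$ has a level.
\end{proof}

\end{document}
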